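\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{The Bethe Ansatz for Infinite Gaudin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

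\begin{abstract}
Let $z_a$ be infinitely many real points with $\sum_a(1+z_a^2)^{-1}<\infty$, and
let $V_{\la_a}$ be irreducible modules of bounded dimension over a simple Lie
algebra. Form the infinite tensor product of these modules with respect to their
highest weight vectors, and take a tridiagonal twist. We prove that the Bethe
ansatz for this Gaudin model is complete. The Hamiltonians are essentially
self-adjoint, their joint spectrum is simple, and the space of states is the
$L^2$ space of a probability measure on real monodromy-free opers with
singularities at all $z_a$.

For the homogeneous chain the theorem applies to every regular Hermitian twist,
up to conjugation, and to every density of Bethe roots in the interior of the
allowed range. There the spectrum is continuous and consists of all limits of
eigenvalues of finite chains.
\end{abstract}

\maketitle

\section{Introduction}

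Let $V_{\la_1},\dots,V_{\la_M}$ be finite-dimensional irreducible modules over a
simple Lie algebra $\g$, placed at points $z_1,\dots,z_M$. The Bethe ansatz
conjecture for the Gaudin model, in the form in which it is now understood, says
that the Hamiltonians separate the eigenvectors, and that the eigenvectors are
labelled by differential operators without monodromy. For symmetric powers of
the vector representation of $\gl_N$, Mukhin, Tarasov and Varchenko \cite{MTV1}
related such operators to spaces of quasi-polynomials, bounded their number, and
described their bispectral duality. The duality of the Hamiltonians was
established in \cite{MTV2}. Completeness was proved for $\gl_N$ in
\cite{MTV3,MTV4} and for all $\g$ in \cite{FFRy,R}.

These theorems concern finitely many points. The Bethe ansatz is mostly applied
in the thermodynamic limit, where the number of points and the number of Bethe
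roots grow together. In this paper we prove completeness for the infinite chain
itself, see Theorem \ref{main}. There is no dimension to count, and in general
there are no eigenvectors. Completeness therefore takes the form of a Plancherel
theorem. It holds for all simple Lie algebras and all bounded families of highest
weights.

Plancherel theorems for the Bethe ansatz on an infinite lattice are known when
the number of particles is finite, see for example \cite{BT,BCPS}. Gaudin models
on infinite-dimensional modules at finitely many points are studied in
\cite{EFK}. We know of no earlier Plancherel theorem for an interacting chain
with a positive density of Bethe roots.

\medskip
\noindent
{\bf Example.}
Place a copy of $\C^2$ at every integer. Let $\HH$ be the completion of the span
of the states in which all but finitely many spins point up. Let $\chi$ be a
traceless Hermitian $2\times2$ matrix which is not diagonal, and set
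$$
H_a\ =\ \chi^{(a)}+\lim_{n\to\infty}\sum_{|b|\le n,\ b\ne a}\frac{P^{(ab)}}{a-b}\ ,
\qquad a\in\Z\ ,
$$
where $P^{(ab)}$ exchanges two spins. In the eigenbasis of $\chi$, each spin of
the state with all spins up is reversed with a probability strictly between $0$
and $1$. So this state is a superposition of Bethe vectors in which the number of
roots is proportional to the length of the chain.

Our results give a probability measure $\mu$ on real sequences $(h_a)_{a\in\Z}$
and a unitary isomorphism $L^2(\mu)\to\HH$ which turns multiplication by $h_a$
into $H_a$. The measure is shift invariant, mixing, and has no atoms. For almost
every sequence there is a real meromorphic function on $\C$ whose critical points
are exactly the integers, all simple, and whose Schwarzian derivative has residue
$-2h_a$ at $a$.

\medskip

The proof has two parts. The first shows that the vacuum is a cyclic vector. It
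rests on a theorem of Feigin, Frenkel and Rybnikov \cite{FFRy} about one point
and a nilpotent twist. They also used the principal grading to pass from one
point to finitely many, and we show that this triangularity survives in infinite
volume. For spins $1/2$ a related explicit formula was found by Faribault and
Schuricht \cite{FS}.

The second part deals with the fact that the higher Hamiltonians are polynomials
of high degree in unbounded fields, so that the usual criteria for
self-adjointness do not apply to them directly. We show that one quadratic
Hamiltonian dominates all the others, uniformly in the length of the chain. The
model for this estimate is Nelson's use of the Laplacian in \cite{N}.

We state the limits of the result. We treat the Hilbert spaces built on product
vacua of highest weight vectors, and not thermal states. The spectrum of the
homogeneous chain is identified with a set of limits of opers; we do not
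characterize this set by a growth condition. As in the finite completeness
theorems, the labels are opers and not critical points of a master function,
compare \cite{MV}.

\medskip

Here is the plan. Section \ref{sec finite} recalls the finite Gaudin model and
proves the uniform estimate. Section \ref{sec infinite} defines the infinite
model and states the main theorem, which is proved in Section \ref{sec proof}.
Section \ref{sec lattice} is devoted to the homogeneous chain. Section
\ref{sec slN} returns to the modules of \cite{MTV1}, for which quasi-polynomials
are replaced by transcendental entire functions.

\section{Finite chains}\label{sec finite}

\subsection{Notation}
Let $\g$ be a complex simple Lie algebra of rank $r$ with Chevalley generators
$e_i,h_i,f_i$, Cartan subalgebra $\h$, and simple roots $\alpha_i$. Let $*$ be
the antilinear anti-involution with $e_i^*=f_i$ and $h_i^*=h_i$. Call $X\in\g$
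{\it Hermitian} if $X^*=X$. Let $G$ be the simply connected group of $\g$ and
$K\subset G$ the corresponding compact form. Fix an invariant form $(\,,)$ which
is positive on Hermitian elements, and an orthonormal basis $\{X_\beta\}$ of
Hermitian elements. We identify $\g^*$ with $\g$.

The irreducible module $V_\la$ has a $K$-invariant inner product, antilinear in
the first argument. Let $v_\la$ be a unit highest weight vector. Then
$\langle v_\la,Xv_\la\rangle=(\la,X)$ for $X\in\g$. A vector of weight
$\la-\sum k_i\alpha_i$ has {\it depth} $\sum k_i$. An element $Y\in\g$ of weight
$\sum k_i\alpha_i$ has {\it height} $\hgt Y=\sum k_i$.

Fix a countable set $A$, distinct real numbers $z_a$, and nonzero dominant
integral weights $\la_a$, $a\in A$, such that
\begin{equation}\label{data}
\sup_{a\in A}|\la_a|<\infty\ ,\qquad \sum_{a\in A}\frac1{1+z_a^2}<\infty\ .
\end{equation}
The set $Z=\{z_a\}$ is closed and discrete. Fix a point $x_0\in\R\setminus Z$.
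Let $\OO$ be the space of $r$-tuples $s=(s_1,\dots,s_r)$ of holomorphic functions
on $\C\setminus Z$, with the topology of locally uniform convergence. It is a
complete separable metrizable space.

\subsection{Hamiltonians and opers}\label{sec ham}
Let $I\subset A$ be finite and let $\theta\in\g$. The element $\theta$ is called
the {\it twist}. On $V_I=\bigotimes_{a\in I}V_{\la_a}$ consider the operators
\begin{equation}\label{currents}
L_k(X;x)\ =\ \delta_{k1}\,(\theta,X)+\sum_{a\in I}\frac{X^{(a)}}{(x-z_a)^k}\ ,
\qquad X\in\g,\quad k\ge1\ .
\end{equation}
The map $Xt^{-k}\mapsto L_k(X;x)$ defines a representation of
$U(t^{-1}\g[t^{-1}])$.

Let $d_1=2,d_2,\dots,d_r$ be the degrees of the basic invariants of $\g$. The
Feigin--Frenkel center is a commutative subalgebra of $U(t^{-1}\g[t^{-1}])$,
generated by homogeneous $\g$-invariant elements $S_1,\dots,S_r$ and their
derivatives \cite{FF}. The image $S_j(x)$ of $S_j$ is a linear combination of
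monomials
\begin{equation}\label{monomial}
L_{k_1}(Y_1;x)\cdots L_{k_p}(Y_p;x)\ ,\qquad k_1+\dots+k_p=d_j\ ,
\end{equation}
where $Y_1,\dots,Y_p$ are weight vectors of total weight zero. The coefficients
do not depend on $I$, $\theta$, $x$. The monomials with all $k_i=1$ give an
invariant polynomial $P_j$, and $P_1,\dots,P_r$ generate all invariants. We have
$\sum_\beta L_1(X_\beta;x)^2=c\,S_1(x)$ with a real constant $c\ne0$.

A tuple $s\in\OO$ defines the oper $\partial_x+p_{-1}+\sum_js_j(x)\,p_j$ for the
adjoint group of the Langlands dual Lie algebra. Here $p_{-1}$ is a principal
nilpotent element and $p_{-1}+\sum_j\C p_j$ is the Kostant slice. We say that $s$
{\it has type $\la_a$ at $z_a$} if the oper has a regular singularity at $z_a$
with the residue attached to $\la_a$ in \cite{FFT}, and its monodromy around
$z_a$ is trivial. The first requirement says that $s_j$ has a pole of order at
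most $d_j$, with a prescribed coefficient of $(x-z_a)^{-d_j}$. Both requirements
are closed conditions in $\OO$.

Denote by $\Op$ the set of $s\in\OO$ which are real on $\R\setminus Z$ and have
type $\la_a$ at $z_a$ for every $a\in A$.

\begin{theorem}[\cite{FFRe,FFT,L}]\label{known}
The generators $S_j$ can be chosen so that the following holds for all $I$ and
$\theta$.
\begin{enumerate}
\item[(i)] The operators $S_j(x)$ commute with each other, for all $j$ and $x$,
and with the centralizer of $\theta$ in $\g$.
\item[(ii)] If $\theta$ is Hermitian, then $S_j(x)^*=S_j(\bar x)$.
\item[(iii)] If $\theta$ is regular, then every joint eigenvalue $s$ of the
operators $S_j(x)$ has type $\la_a$ at $z_a$ for all $a\in I$.
\end{enumerate}
\end{theorem}

For (iii) see \cite[Theorem 5.7]{FFT}. Part (ii) holds because the generators are
defined over $\R$ and are fixed by the Cartan anti-involution
\cite[Section 2.2]{L}.

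\subsection{The nilpotent twist}
Let $f=\sum_ia_if_i$ with all $a_i\ne0$. For one point $z$ and the twist
$\theta=f$, write
$$
S_j(x)\ =\ \sum_{k=1}^{d_j}\ b_{jk}\,(x-z)^{-k}\ ,\qquad b_{jk}\in U(\g)\ .
$$
The element $b_{jk}$ raises the depth by $d_j-k$, and $b_{jd_j}$ is central.
These elements generate the shift of argument algebra of $f$.

\begin{theorem}[{\cite[Theorem B]{FFRy}}]\label{ffr}
The module $V_\la$ is generated from $v_\la$ by the operators $b_{jk}$,
$1\le k<d_j$.
\end{theorem}

\subsection{An estimate independent of the length}
For $s\in\OO$ set $\tau(s)=1+c\,s_1(x_0)$. If $s$ is a joint eigenvalue of a
finite chain, then $\tau(s)$ is the corresponding eigenvalue of
$$
T\ =\ 1+\sum_\beta\Phi_\beta^2\ ,\qquad \Phi_\beta=L_1(X_\beta;x_0)\ .
$$
For Hermitian $\theta$ the operators $\Phi_\beta$ are self-adjoint, so
$\tau(s)\ge1$.

\begin{lem}\label{domination}
Let $Q\subset\C\setminus Z$ be compact, and fix a monomial of the form
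$M(x)=L_{k_1}(Y_1;x)\cdots L_{k_p}(Y_p;x)$. There is a constant $C$ such that for
every finite $I$, every Hermitian $\theta$, and every unit joint eigenvector
$v\in V_I$ with eigenvalue $s$,
$$
\|M(x)v\|\le C\,\tau(s)^{p/2}\ ,\qquad x\in Q\ .
$$
In particular, $|s_j(x)|\le C_Q\,\tau(s)^{d_j/2}$ for $x\in Q$, where $C_Q$ does
not depend on $I$ and $\theta$.
\end{lem}

\begin{proof}
Call an operator $\sum_{a\in I}w_aX^{(a)}$ {\it summable} if $|X|\sum_a|w_a|$ is
bounded independently of $I$, $\theta$ and $x\in Q$. The norms of summable
operators are uniformly bounded. By \eqref{data}, the operators
$$
L_k(X_\beta;x)\quad(k\ge2)\ ,\qquad L_1(X_\beta;x)-\Phi_\beta\ ,\qquad
[\Phi_\beta,\Phi_\gamma]
$$
are summable. The numbers $1/(x_0-z_a)$ are bounded, so the commutator of
$\Phi_\beta$ with a summable operator is summable.

Consider a product of at most $p$ operators $\Phi_\beta$ and a fixed number of
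summable operators. Moving the summable factors to the left, we write it as a sum
of boundedly many terms $R\,\Phi_{\beta_1}\cdots\Phi_{\beta_q}$ with $q\le p$ and
$\|R\|\le C$. So it is enough to estimate
$$
N_p\ =\ \max_{q\le p}\ \max_{\beta_1,\dots,\beta_q}
\|\Phi_{\beta_1}\cdots\Phi_{\beta_q}v\|\ .
$$

Let $\Pi=\Phi_{\beta_1}\cdots\Phi_{\beta_q}$ with $q\le p$. The commutator
$[T,\Pi]$ is a sum of products of $q$ operators $\Phi_\beta$ and one summable
operator. Hence $\|[T,\Pi]v\|\le CN_p$, and
$$
\|\Phi_\beta\Pi v\|^2\ \le\ \langle\Pi v,T\Pi v\rangle\ =\
\tau(s)\|\Pi v\|^2+\langle\Pi v,[T,\Pi]v\rangle\ \le\ (\tau(s)+C)N_p^2\ .
$$
Since $N_0=1$ and $\tau(s)\ge1$, induction gives $N_p\le C\tau(s)^{p/2}$.
\end{proof}

Let $\KK\subset\OO$ be the closure of the set of joint eigenvalues of all finite
chains with Hermitian twists. Its elements are real on $\R\setminus Z$ and
satisfy the last inequality of the lemma. Montel's theorem gives

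\begin{cor}\label{compact}
For every $R$, the set $\KK_R=\{s\in\KK\ |\ \tau(s)\le R\}$ is compact.
\hfill$\square$
\end{cor}

\section{Infinite chains}\label{sec infinite}

\subsection{The space of states}
For $I\subset J$ embed $V_I$ in $V_J$ by inserting the vectors $v_{\la_a}$,
$a\in J\setminus I$. Elements of the union of all $V_I$ are called {\it local
vectors}. Let $\HH$ be the Hilbert space completion of this union. The vector
$\Om=\bigotimes_av_{\la_a}$ is called the {\it vacuum}.

Let $\HH_\ell$ be the closed span of the local weight vectors of total depth at
most $\ell$. Thus $\HH_0=\C\Om$ and $\HH_\ell=0$ for $\ell<0$. The union $\DD$ of
the spaces $\HH_\ell$ is dense in $\HH$.

In the next lemma, $u_a\in V_{\la_a}$ are unit vectors, equal to $v_{\la_a}$ for
all but finitely many $a$. We have $\HH=\bigoplus_J\HH^J$, where $J$ runs over
the finite subsets of $A$ and $\HH^J$ is the tensor product of the spaces
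$u_a^\perp$, $a\in J$, and $\C u_a$, $a\notin J$.

\begin{lem}\label{field}
Let $F_a$ be an operator on $V_{\la_a}$ with $\langle u_a,F_au_a\rangle=0$, and
let $w^2=\sum_a\|F_a\|^2<\infty$. Then the series $\sum_aF_a^{(a)}$ converges in
norm on $\bigoplus_{|J|\le k}\HH^J$. Its sum maps this space to
$\bigoplus_{|J|\le k+1}\HH^J$ and has norm at most $3w\sqrt{k+1}$.
\end{lem}

\begin{proof}
It is enough to prove the bound for finite sums. Let $p_a$ be the projection onto
$u_a$ and $q_a=1-p_a$. Then $F_a=q_aF_aq_a+q_aF_ap_a+p_aF_aq_a$.

The sum of the first terms preserves $\HH^J$ and has norm at most
$\sum_{a\in J}\|F_a\|\le w\sqrt k$ on it. Apply the sum of the second terms to
$\psi=\sum\psi_J$. The $J$-component of the result has squared norm at most
$|J|\sum_{a\in J}\|F_a\|^2\|\psi_{J\setminus\{a\}}\|^2$. Summing over $J$ gives at
most $(k+1)w^2\|\psi\|^2$. The sum of the third terms is adjoint to an operator
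of the second kind.
\end{proof}

If $u_a=v_{\la_a}$ for all $a$, then
$\HH_\ell\subset\bigoplus_{|J|\le\ell}\HH^J$.

\subsection{Hamiltonians}
Call $\chi\in\g$ {\it tridiagonal} if
$$
\chi\ =\ \chi_0+\sum_{i=1}^r(a_if_i+\bar a_ie_i)\ ,\qquad
\chi_0=\chi_0^*\in\h\ ,\quad a_1,\dots,a_r\ne0\ .
$$
Such an element is Hermitian and regular. Every regular Hermitian element is
$K$-conjugate to a tridiagonal one, see Section \ref{sec density}. Fix a
tridiagonal $\chi$ and set $f=\sum_ia_if_i$.

Choose finite sets $I_1\subset I_2\subset\dots$ with union $A$. {\it The $n$-th
chain} is the model on $V_{I_n}$ with the tridiagonal twist
$$
\chi_n\ =\ \chi+\sum_{a\in I_n}\frac{z_a}{1+z_a^2}\,\la_a\ .
$$
The added sum cancels the divergence of the mean field. If it converges, it can
be absorbed into $\chi$. We mark the operators of the $n$-th chain by the
superscript $(n)$ and let them act on $\HH$. We have
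\begin{multline}\label{split}
L_1^{(n)}(X;x)\ =\ (\chi,X)+\sum_{a\in I_n}(\la_a,X)
\Bigl(\frac1{x-z_a}+\frac{z_a}{1+z_a^2}\Bigr)\\
+\sum_{a\in I_n}\frac{X^{(a)}-(\la_a,X)}{x-z_a}\ .
\end{multline}

As $n\to\infty$, the first sum converges absolutely. The second converges in norm
on every $\HH_\ell$, by Lemma \ref{field}. For $k\ge2$, the operators
$L_k^{(n)}(X;x)$ converge in norm on $\HH$. The convergence is locally uniform in
$x\in\C\setminus Z$, and the limits do not depend on the sets $I_n$. All these
operators map $\HH_\ell$ to $\HH_{\ell+h}$, where $h$ is the height of the highest
root. Therefore their products also converge in norm on every $\HH_\ell$.

From now on $L_k(X;x)$ and $S_j(x)$ denote the limits. They map $\DD$ to $\DD$
and are bounded on every $\HH_\ell$. The operators $S_j(x)$ commute on $\DD$ and
are symmetric for real $x$. They are {\it the Hamiltonians of the infinite chain}.
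The quadratic Gaudin Hamiltonians are
$H_a=\frac c2\Res_{x=z_a}S_1(x)$.

\subsection{The Plancherel theorem}
The vacuum is a cyclic vector for every chain, see Proposition \ref{cyclic}.
Hence the $n$-th chain has an orthonormal eigenbasis $\{v_s\}$ labelled by
distinct eigenvalues $s\in\KK$, and $\langle v_s,\Om\rangle\ne0$ for all $s$. Set
$$
\mu_n\ =\ \sum_s|\langle v_s,\Om\rangle|^2\,\delta_s\ ,\qquad
\omega^{(n)}_u(s)\ =\ \frac{\langle v_s,u\rangle}{\langle v_s,\Om\rangle}\ ,
\quad u\in V_{I_n}\ .
$$
Thus $\mu_n$ is a probability measure on $\OO$, and the numbers
$\omega_u^{(n)}(s)$ are the coordinates of the normalized Bethe eigenvector.

\begin{theorem}\label{main}
Assume \eqref{data}, and let $\chi$ be tridiagonal.
\begin{enumerate}
\item[(i)] For real $x$, the operators $S_j(x)$ are essentially self-adjoint on
$\DD$. Their closures commute strongly and have simple joint spectrum. That is,
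every bounded operator which commutes with them is a function of them.
\item[(ii)] The measures $\mu_n$ converge weakly to a probability measure $\mu$,
and $\mu(\Op)=1$.
\item[(iii)] There is a unitary operator $W:L^2(\mu)\to\HH$ with $W1=\Om$ which
turns multiplication by $s_j(x)$ into the closure of $S_j(x)$, for all $j$ and all
$x\in\R\setminus Z$.
\item[(iv)] For a local vector $u$ set $\omega_u=W^{-1}u$. For any local vectors
$u_1,\dots,u_m$, the law of
$(s,\omega^{(n)}_{u_1}(s),\dots,\omega^{(n)}_{u_m}(s))$ under $\mu_n$ converges
weakly to the law of $(s,\omega_{u_1}(s),\dots,\omega_{u_m}(s))$ under $\mu$.
\end{enumerate}
\end{theorem}

The functional $u\mapsto\omega_u(s)$ is {\it the Bethe vector} of the oper $s$.
By (iv), these Bethe vectors are limits of those of finite chains. By (iii), they
form a complete orthogonal system:
$$
\langle u,u'\rangle\ =\ \int_{\Op}\overline{\omega_u(s)}\,\omega_{u'}(s)\,d\mu(s)\ .
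$$

\begin{cor}\label{quadratic}
Suppose that every $V_{\la_a}$ is spanned by the vectors $f^kv_{\la_a}$, $k\ge0$.
Then the quadratic Hamiltonians $H_a$ alone have simple joint spectrum.
\end{cor}

The assumption holds for all irreducible $\sll_2$-modules and for the vector
representation of $\sll_N$.

\section{Proof of Theorem \ref{main}}\label{sec proof}

\subsection{Polynomial functions}
Let $\PP$ be the algebra of functions on $\KK$ generated by the values $s_j(x)$
and by the Laurent coefficients of the functions $s_j$ at the points $z_a$. Its
elements are continuous and separate points. It is closed under complex
conjugation and contains $\tau$. By Lemma \ref{domination}, every $p\in\PP$
satisfies
\begin{equation}\label{growth}
|p|\ \le\ C_p\,\tau^{m}\qquad\text{for some } m\ .
\end{equation}

For $p\in\PP$, let $p(S^{(n)})$ be the operator which acts on $V_{I_n}$ by
$v_s\mapsto p(s)v_s$; if eigenvalues were repeated, we would use any orthonormal
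eigenbasis. Laurent coefficients are contour integrals, so the operators
$p(S^{(n)})$ converge in norm on every $\HH_\ell$. Denote the limit by $p(S)$. The
map $p\mapsto p(S)$ is an algebra homomorphism, and $\bar p(S)$ is formally
adjoint to $p(S)$ on $\DD$.

\subsection{The vacuum is cyclic}
Let $B^a_{jk}$ be the coefficient of $(x-z_a)^{-k}$ in the Laurent expansion of
$S_j(x)$ at $z_a$. Let $b_{jk}^{(a)}$ be the element $b_{jk}$ of Theorem
\ref{ffr}, acting in the $a$-th factor.

\begin{lem}\label{triangular}
For $1\le k<d_j$ and all $\ell$,
$$
\bigl(B^a_{jk}-b^{(a)}_{jk}\bigr)\,\HH_\ell\ \subset\ \HH_{\ell+d_j-k-1}\ .
$$
\end{lem}

\begin{proof}
For a weight vector $Y\in\g$ write
$$
L_m(Y;x)\ =\ \delta_{m1}(\chi,Y)+\frac{Y^{(a)}}{(x-z_a)^m}+R_m(Y;x)\ .
$$
The remainder $R_m(Y;x)$ is holomorphic at $z_a$. Both $Y^{(a)}$ and $R_m(Y;x)$
map $\HH_\ell$ to $\HH_{\ell-\hgt Y}$, since $(\la_b,Y)=0$ unless $Y\in\h$.

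Substitute this decomposition in a monomial \eqref{monomial} and expand. Consider
a nonzero term in which $q$ factors are scalars $(\chi,Y_i)$. Let $\eta$ be the
sum of the heights of these $Y_i$. Since $\chi$ is tridiagonal, each height is at
most $1$, so $\eta\le q$. The monomial has weight zero, so the term maps
$\HH_\ell$ to $\HH_{\ell+\eta}$.

If the term contributes to $B^a_{jk}$, then the indices $k_i$ of its factors
$Y_i^{(a)}(x-z_a)^{-k_i}$ add up to at least $k$. All indices add up to $d_j$.
Hence $\eta\le q\le d_j-k$.

Suppose that $\eta=d_j-k$. Then the term contains no remainder, and in every
scalar factor $Y_i$ is a simple root vector. For such a vector,
$(\chi,Y_i)=(f,Y_i)$, and $(f,Y)$ vanishes on all other weight vectors. So these
terms are exactly the terms of the coefficient of $(x-z_a)^{-k}$ for one point
with the twist $f$. Their sum is $b^{(a)}_{jk}$.
\end{proof}

\begin{prop}\label{cyclic}
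For every $\ell$, the vectors $p(S)\Om$, $p\in\PP$, which lie in $\HH_\ell$ are
dense in $\HH_\ell$. The vacuum is also a cyclic vector for every finite chain
with a tridiagonal twist.
\end{prop}

\begin{proof}
Let $E_\ell$ be the closure of the set of these vectors. It is a subspace of
$\HH_\ell$, and $E_0=\HH_0$. Assume that $E_{\ell-1}=\HH_{\ell-1}$.

By Theorem \ref{ffr}, applied to each factor, the local vectors of depth $\ell$
are spanned by the vectors
$$
u\ =\ b^{(a_1)}_{j_1k_1}\cdots b^{(a_m)}_{j_mk_m}\,\Om\ ,\qquad
k_i<d_{j_i}\ ,\quad \sum_i(d_{j_i}-k_i)=\ell\ .
$$
By Lemma \ref{triangular},
$$
B^{a_1}_{j_1k_1}\cdots B^{a_m}_{j_mk_m}\,\Om-u\ \in\ \HH_{\ell-1}=E_{\ell-1}\ .
$$
Therefore $u\in E_\ell$. Together with $\HH_{\ell-1}$, the vectors $u$ span a
dense subspace of $\HH_\ell$. Hence $E_\ell=\HH_\ell$.

Lemma \ref{triangular} and this argument apply without change to a finite chain.
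\end{proof}

\subsection{The spectral measure}

\begin{lem}\label{exp}
There is $\varepsilon>0$ such that $\int e^{\varepsilon\tau}d\mu_n\le2$ for all
$n$.
\end{lem}

\begin{proof}
By \eqref{split} and Lemma \ref{field}, the operator $\Phi^{(n)}_\beta$ maps
$\HH_\ell$ to $\HH_{\ell+h}$ with norm at most $C\sqrt{\ell+1}$, where $C$ does
not depend on $n$ and $\ell$. Expanding $T^m$ in products of at most $2m$ such
operators, we get
$$
\int\tau^m\,d\mu_n\ =\ \langle\Om,(T^{(n)})^m\Om\rangle\ \le\
C_1^m\sqrt{(2m)!}\ \le\ (2C_1)^m\,m!\ .
$$
Take $\varepsilon=1/(4C_1)$.
\end{proof}

\begin{lem}\label{determinacy}
Let $\nu$ be a complex Borel measure on $\KK$ such that
$\int e^{\delta\tau}d|\nu|<\infty$ for some $\delta>0$. If $\int p\,d\nu=0$ for
all $p\in\PP$, then $\nu=0$.
\end{lem}

\begin{proof}
Fix $p\in\PP$. By \eqref{growth}, the function $\int p\,e^{i\zeta\tau}d\nu$ is
holomorphic in the strip $|\operatorname{Im}\zeta|<\delta$. All its derivatives
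vanish at $\zeta=0$, because $p\tau^m\in\PP$. So this function is zero, and the
image of the measure $p\nu$ under $\tau$ is zero. In particular,
$\int_{\KK_R}p\,d\nu=0$ for every $R$.

The set $\KK_R$ is compact. By the Stone--Weierstrass theorem, $\PP$ is dense in
the continuous functions on $\KK_R$. Hence $\nu$ vanishes on $\KK_R$ for every
$R$.
\end{proof}

{\it Proof of part} (ii).
By Lemma \ref{exp} and Corollary \ref{compact}, the sequence $\mu_n$ is tight. Let
$\mu$ be a weak limit of a subsequence. It is carried by $\KK$, and
$\int e^{\varepsilon\tau}d\mu\le2$. By \eqref{growth} and Lemma \ref{exp}, every
$p\in\PP$ is uniformly integrable with respect to the measures $\mu_n$. Passing to
the limit in $\int p\,d\mu_n=\langle\Om,p(S^{(n)})\Om\rangle$, we obtain
\begin{equation}\label{moments}
\int p\,d\mu\ =\ \langle\Om,p(S)\Om\rangle\ ,\qquad p\in\PP\ .
\end{equation}
By Lemma \ref{determinacy}, any two such limits coincide. So $\mu_n\to\mu$.

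Fix $a\in A$. The tuples of type $\la_a$ at $z_a$ form a closed set. By Theorem
\ref{known}, this set has $\mu_n$-measure one for large $n$. So it has
$\mu$-measure one. Since $A$ is countable, $\mu(\Op)=1$.
\hfill$\square$

\subsection{End of the proof}
Let $q\in\PP$ be real-valued. We claim that $\PP$ is dense in
$L^2((1+q^2)\mu)$. Let $g$ be orthogonal to $\PP$ in this space. By the
Cauchy--Schwarz inequality and \eqref{growth}, the measure
$\nu=\bar g\,(1+q^2)\mu$ satisfies the assumptions of Lemma \ref{determinacy} with
$\delta=\varepsilon/4$. Hence $g=0$. Thus $\PP$ is dense in $L^2(\mu)$ and is a
core for the operator of multiplication by $q$.

Set $Wp=p(S)\Om$ for $p\in\PP$. Formula \eqref{moments}, applied to $|p|^2$, shows
that $W$ is an isometry. Its domain is dense, and its image is dense by
Proposition \ref{cyclic}. So $W$ extends to a unitary operator
$L^2(\mu)\to\HH$.

Let $M_q$ be the self-adjoint operator on $\HH$ which corresponds to
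multiplication by $q$. It agrees with $q(S)$ on its core $W\PP\subset\DD$. Let
$\psi\in\HH_\ell$. By Proposition \ref{cyclic}, there are vectors
$\psi_m\in W\PP\cap\HH_\ell$ which converge to $\psi$. Since $q(S)$ is bounded on
$\HH_\ell$, we have $M_q\psi_m\to q(S)\psi$. The operator $M_q$ is closed, so
$\psi$ lies in its domain and $M_q\psi=q(S)\psi$. Therefore $q(S)$ is essentially
self-adjoint on $\DD$, with closure $M_q$. Taking $q=s_j(x)$, we get part (iii).

The values $s_j(x)$ at countably many real points $x$ separate the points of
$\OO$, so they generate its Borel $\sigma$-algebra. Hence the closures of the
operators $S_j(x)$ generate the von Neumann algebra $W L^\infty(\mu)W^{-1}$, which
is maximal abelian. This proves part (i).

For a local vector $u$ and $p\in\PP$, as $n\to\infty$,
\begin{multline*}
\int|\omega_u^{(n)}-p|^2\,d\mu_n\ =\ \|u-p(S^{(n)})\Om\|^2\\
\longrightarrow\ \|u-p(S)\Om\|^2\ =\ \int|\omega_u-p|^2\,d\mu\ .
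\end{multline*}
The last quantity can be made arbitrarily small by the choice of $p$. If the
functions $\omega^{(n)}_{u_i}$ and $\omega_{u_i}$ are replaced by continuous
functions $p_i\in\PP$, then the convergence in part (iv) follows from part (ii).
The displayed formula shows that the error of this replacement is arbitrarily
small for large $n$. This proves part (iv).
\hfill$\square$

\medskip

{\it Proof of Corollary \ref{quadratic}.}
We have $H_a=\frac c2B^a_{11}$ and $\frac c2\,b_{11}=f$. Under the assumption of
the corollary, the proof of Proposition \ref{cyclic} needs only the operators
$B^a_{11}$. So the polynomials in the residues $\Res_{z_a}s_1$ are dense in
$L^2(\mu)$. Hence these residues generate the whole $\sigma$-algebra modulo null
sets.
\hfill$\square$

\section{The homogeneous chain}\label{sec lattice}

In this section $A=\Z$, $z_a=a$, $\la_a=\la$, $x_0=1/2$, and
$I_n=\{-n,\dots,n\}$. Then $\chi_n=\chi$, and
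\begin{equation}\label{cot}
L_1(X;x)\ =\ \bigl(\chi+\pi\cot(\pi x)\,\la\,,X\bigr)
+\sum_{a\in\Z}\frac{X^{(a)}-(\la,X)}{x-a}\ .
\end{equation}
We write $\mu^\chi$ for the measure $\mu$ of Theorem \ref{main}.

\subsection{The spectrum}
Let $\Sigma\subset\OO$ be the set of all limits of sequences $\sigma_n$, where $n$
runs over an infinite set of natural numbers and $\sigma_n$ is a joint eigenvalue
on $V_{I_n}$ for some Hermitian twist $\theta_n$. The twists $\theta_n$ are
arbitrary and may be unbounded.

\begin{theorem}\label{lattice}
Let $\chi$ be tridiagonal.
\begin{enumerate}
\item[(i)] The measure $\mu^\chi$ is invariant and mixing under the translation
$s(x)\mapsto s(x+1)$. It has no atoms, so the Hamiltonians have no joint
eigenvector in $\HH$.
\item[(ii)] As $y\to+\infty$, we have $s_j(iy)\to P_j(\chi-i\pi\la)$ in
$L^2(\mu^\chi)$. If these limits differ for two twists and some $j$, then the two
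measures are mutually singular.
\item[(iii)] The support of $\mu^\chi$ is $\Sigma$. In particular, it does not
depend on $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $U$ be the unitary operator which moves the $a$-th factor to the place
$a+1$. It fixes $\Om$ and preserves $\DD$. By \eqref{cot},
$US_j(x)U^{-1}=S_j(x+1)$. Hence $\mu^\chi$ is invariant, and $W^{-1}UW$ is the
operator of composition with the translation.

If $u$ and $u'$ are local vectors orthogonal to $\Om$, then
$\langle u,U^ku'\rangle=0$ for large $k$. So $U^k$ tends weakly to the projection
onto $\Om$, and the measure is mixing. An atom of an invariant probability measure
is fixed by some power of the translation. By mixing it has mass one. This is
impossible, since $\dim\HH>1$.

(ii) As $y\to+\infty$, we have $\cot(i\pi y)\to-i$ and
$\sum_a|iy-a|^{-2}\to0$. By \eqref{cot} and Lemma \ref{field}, the operator
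$L_1(X;iy)$ tends to the scalar $(\chi-i\pi\la,X)$ in norm on every $\HH_\ell$. For
$k\ge2$, the operator $L_k(X;iy)$ tends to zero in norm. So
$S_j(iy)\Om\to P_j(\chi-i\pi\la)\,\Om$, which is the first claim. For two twists,
choose a sequence of values of $y$ along which the convergence holds almost
everywhere for both measures. This gives the second claim.

(iii) Since $\mu_n\to\mu^\chi$, the support is contained in $\Sigma$. Conversely,
let $\sigma=\lim\sigma_n$, and let $v_n\in V_{I_n}$ be a unit eigenvector with
eigenvalue $\sigma_n$ for the twist $\theta_n$. We arrange the spins outside $I_n$
so that their mean field changes $\chi$ into $\theta_n$.

The vectors $\Ad(g)\la-\la$, $g\in K$, span a nonzero $K$-invariant real subspace,
so they span the space of Hermitian elements. Choose a basis
$\xi_\beta=\Ad(g_\beta)\la-\la$ among them and write
$\chi-\theta_n=\sum_\beta t_\beta\xi_\beta$. The harmonic series diverges in both
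directions. So there are disjoint finite sets $J_\beta\subset\Z\setminus I_n$ with
$$
\Bigl|\,t_\beta-\sum_{a\in J_\beta}\frac1a\,\Bigr|\ \le\ \frac1n\ .
$$
Put $u_a=g_\beta v_\la$ for $a\in J_\beta$, and $u_a=v_\la$ for the other
$a\notin I_n$. Let $u=\bigotimes_{|a|>n}u_a$ and $\psi_n=v_n\otimes u$. Then
$\psi_n$ is a local unit vector.

Fix $x\notin\Z$. Write $L_k=L_k'+L_k''$, where $L_k'$ is the operator
\eqref{currents} for the set $I_n$ and the twist $\theta_n$. The operator $L_k''$
acts on the factors outside $I_n$. The mean value of $L_1''(X;x)$ in the state $u$
is
$$
(\chi-\theta_n,X)+(\la,X)\sum_{a>n}\frac{2x}{x^2-a^2}
+\sum_\beta(\xi_\beta,X)\sum_{a\in J_\beta}\frac1{x-a}\ .
$$
It is $O(1/n)$, because $1/(x-a)=-1/a+O(a^{-2})$. After the mean value is
subtracted, Lemma \ref{field} applies to $L_1''(X;x)$ with $w=O(n^{-1/2})$. For
$k\ge2$, the norm of $L''_k(X;x)$ is $O(1/n)$. Hence every nonempty monomial in
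the operators $L_k''$, applied to $u$, tends to zero.

The numbers $\tau(\sigma_n)$ are bounded. By Lemma \ref{domination}, every monomial
in the operators $L_k'$, applied to $v_n$, stays bounded. Expand $S_j(x)\psi_n$.
The terms which contain no $L''_k$ give $\sigma_{n,j}(x)\psi_n$, and the other
terms tend to zero. Therefore
$$
\|S_j(x)\psi_n-\sigma_j(x)\psi_n\|\ \to\ 0\ .
$$

So under the probability measures $\rho_n=|W^{-1}\psi_n|^2\mu^\chi$, each value
$s_j(x)$ with $x$ real converges to $\sigma_j(x)$ in probability. In particular
$\rho_n(\KK_R)\to1$ for $R=\tau(\sigma)+1$. These values determine the topology of
the compact set $\KK_R$. Hence the $\rho_n$-measure of every neighborhood of
$\sigma$ tends to one, and every such neighborhood has positive
$\mu^\chi$-measure.
\end{proof}

\subsection{Densities of Bethe roots}\label{sec density}
Let $\theta\in\h$ be regular and Hermitian. Suppose that $g\in K$ is such that
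$\chi=\Ad(g)\theta$ is tridiagonal. The spectrum of the $n$-th chain is simple, so
by Theorem \ref{known}(i) each vector $g^{-1}v_s$ is a weight vector. Write its
weight as
$$
(2n+1)\la-\sum_il_i(s)\,\alpha_i\ .
$$
The integer $l_i(s)$ is the number of Bethe roots of color $i$, that is, the
number of variables of color $i$ in the master function for this weight.

\begin{theorem}\label{density}
Let $\theta\in\h$ be regular and Hermitian. Let $\nu=\la-\sum_i\nu_i\alpha_i$ be
an interior point of the convex hull of the weights of $V_\la$. Then there is
$g\in K$ such that $\chi=\Ad(g)\theta$ is tridiagonal, and
$$
\frac{l_i}{2n+1}\ \to\ \nu_i>0\ ,\qquad i=1,\dots,r\ ,
$$
in probability with respect to the measures $\mu_n$.
\end{theorem}

The theorem is a form of the convexity theorem for Jacobi matrices \cite{BFR}. We
give a direct proof.

\begin{proof}
Let $\mathfrak b$ be the Borel subalgebra generated by $\h$ and the $e_i$, and let
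$B\subset G$ be its group. The set $\mathfrak b+\sum_i\C^\times f_i$ is stable
under $B$, and its Hermitian elements are the tridiagonal ones. Since $\theta$ is
regular, there is $\gamma\in G$ with $\Ad(\gamma^{-1})\theta=\theta+\sum_if_i$.

For Hermitian $t\in\h$, write $e^t\gamma=g_t^{-1}b_t$ with $g_t\in K$ and
$b_t\in B$. Then $\Ad(g_t)\theta=\Ad(b_t)(\theta+\sum_if_i)$ is tridiagonal. The
vector $g_t^{-1}v_\la$ is proportional to $e^tv$, where $v=\gamma v_\la$.

Apply Proposition \ref{cyclic} to one point with the twist $\Ad(g_0)\theta$. It
shows that $v$ is cyclic for an algebra which commutes with $\h$. So $v$ has a
nonzero component in every weight space of $V_\la$. As $\nu$ is an interior point,
the function
$$
\tfrac12\log\|e^tv\|^2-\nu(t)
$$
tends to $+\infty$ when $|t|\to\infty$. At a point $t$ where it is minimal, the
mean weight of the unit vector $g_t^{-1}v_\la$ equals $\nu$. Take $g=g_t$.

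Under $\mu_n$, the weight of $g^{-1}v_s$ is distributed as the weight of the
product vector $g^{-1}\Om$. It is therefore a sum of $2n+1$ independent,
identically distributed random weights with mean $\nu$. The law of large numbers
gives the convergence. All weights of $V_\la$ lie in the cone
$\la-\sum_i\R_{\ge0}\alpha_i$, and $\nu$ is an interior point, so $\nu_i>0$.
\end{proof}

\section{The case of $\sll_N$}\label{sec slN}

\subsection{Spaces of entire functions}
Let $\g=\sll_N$ with the trace form, and let $V_{\la_a}$ be the symmetric power
$S^{m_a}\C^N$, as in \cite{MTV1}. For these modules the tridiagonal condition is
generic. Indeed, let $\chi$ be a traceless Hermitian matrix with distinct
eigenvalues. Let $\xi\in\C^N$ be a unit vector which is not orthogonal to any
eigenvector of $\chi$. Orthonormalize the vectors
$\xi,\chi\xi,\dots,\chi^{N-1}\xi$. In the resulting basis $\chi$ is tridiagonal
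and $\xi$ is the first vector. So Theorem \ref{main} applies to the vacuum
$\bigotimes_a\xi^{\otimes m_a}$.

An oper is now a monic differential operator of order $N$ with no term of order
$N-1$. We normalize the correspondence as in \cite{MTV3}. Then type $\la_a$ at
$z_a$ means that the solutions have no logarithms, and that their exponents are
\begin{equation}\label{exponents}
0\,,\ 1\,,\ \dots\,,\ N-2\,,\ N-1+m_a
\end{equation}
shifted by $-m_a/N$. Choose a real entire function $w$ with a zero of order $m_a$
at every $z_a$ and no other zeros. Multiplying the solutions by $w^{1/N}$, we
obtain

\begin{cor}
The measure $\mu$ is carried by the $N$-dimensional spaces $V$ of entire functions
which have a basis of real functions, have Wronskian $w$, and have the exponents
\eqref{exponents} at every $z_a$.
\hfill$\square$
\end{cor}

Together with Corollary \ref{quadratic} and Theorem \ref{lattice}, this gives the
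Example of the Introduction. There $N=2$, the oper is
$\partial_x^2-\frac c2s_1(x)$, and the meromorphic function is the ratio of two
real elements of $V$.

The integral transform of \cite{MTV1} is local at the points $z_a$, and it applies
to these spaces. Let $D=\sum_iA_{N-i}(x)\partial_x^i$ annihilate $V$, where the
coefficients are entire and $A_0$ has simple zeros exactly at the points $z_a$.
The solutions $\varphi$ of the formally conjugate equation have poles of order at
most $m_a+1$ at $z_a$, and this order is attained. For such a solution,
$$
\Res_{x=z_a}e^{ux}\varphi(x)\ =\ q_a(u)\,e^{z_au}\ ,\qquad \deg q_a=m_a\ .
$$
Integration by parts shows that the operator $\sum_iu^iA_{N-i}(\partial_u)$, now
of infinite order, annihilates all these functions.

\subsection{Complex exponents}
Let $z_a=a$ and $m_a=m$ for $a\in\Z$. A space of quasi-polynomials has two sets of
invariants at infinity, its exponents and its degrees. In the infinite chain they
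are replaced by one set of complex numbers. For a tridiagonal $\chi$, let
$\kappa_1,\dots,\kappa_N$ be the eigenvalues of $\chi-i\pi mE_{11}$. By Theorem
\ref{lattice}(ii), up to a common shift they are the characteristic roots of the
operator with constant coefficients which the oper approaches at $i\infty$.

\begin{cor}
The map $\chi\mapsto\{\kappa_1,\dots,\kappa_N\}$ is a bijection from tridiagonal
twists, taken up to conjugation by diagonal unitary matrices, to multisets of $N$
points in the open lower half-plane with sum $-i\pi m$. The measures $\mu^\chi$
for different multisets have the same support and are mutually singular.
\end{cor}

\begin{proof}
Let $\chi'$ be obtained from $\chi$ by deleting the first row and column. Then
$$
\prod_{j=1}^N(u-\kappa_j)\ =\ \det(u-\chi)+i\pi m\det(u-\chi')\ .
$$
Let $F$ and $F_1$ be real monic polynomials of degrees $N$ and $N-1$. By the
Hermite--Biehler theorem, all roots of $F+i\pi mF_1$ lie in the open lower
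half-plane if and only if the roots of $F$ and $F_1$ are real and strictly
interlace. Such pairs are exactly the pairs $\det(u-\chi)$, $\det(u-\chi')$ for
Jacobi matrices $\chi$ with positive off-diagonal entries. The matrix is recovered
from the continued fraction of $F_1/F$. The condition on the sum of the $\kappa_j$
says that $\chi$ is traceless. This proves the first claim.

The matrices $\chi-i\pi mE_{11}$ and $\chi-i\pi\la$ differ by a fixed scalar. So
the second claim follows from parts (ii) and (iii) of Theorem \ref{lattice}.
\end{proof}

\end{document}
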